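# The least hard span for L(p,q)-edge-labelling, and hardness for all large spans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthe, Martin, Paulusma and Smith proved that for every $(p,q)\ne(0,0)$ there is some $k$ for which $L(p,q)$-Edge-$k$-Labelling is NP-complete. We determine the least such $k$ for all $p$ and $q$: unless P = NP, it is $q+\max(2p,q)+1$. If $p\le q$, every larger $k$ is also hard, which gives a complete dichotomy. If $p>q$, every $k$ above a constant multiple of $p$ is hard.

## 1. Introduction

Fix nonnegative integers $p$ and $q$. Two numbers are *$a$-far* if they differ by at least $a$. An *$L(p,q)$-edge-$k$-labelling* of a simple graph is a map $f:E\to\{0,\dots,k-1\}$ satisfying two conditions.

- Adjacent edges have $p$-far labels.
- For every edge $uv$, each other edge at $u$ and each other edge at $v$ have $q$-far labels. We say that two such edges *conflict*.

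This is the convention used in the proofs of [1]. For $p\ge q$ it is the usual $L(p,q)$-labelling of the line graph. The problem $L(p,q)$-Edge-$k$-Labelling asks whether a given graph has such a labelling.

### Previous results

The boundary between the polynomial and the NP-complete values of $k$ was known for four ratios:

- $q=0$, by Holyer [8] and Leven and Galil [10];
- $p=2q$, by Knop and Masařík [9];
- $p=q$, by Mahdian [11];
- $p=0$, by Cardoso et al. [3].

For the other ratios, the best result I know is that of Berthe, Martin, Paulusma and Smith [1]. They exhibit one hard value of $k$, and leave open both the location and the existence of a boundary.

| Ratio | Hard $k$ in [1] | Least hard $k$ (this paper) |
|---|---|---|
| $0<q/p<1/2$ | $3p+1$ | $2p+q+1$ |
| $1/2<q/p<2/3$ | $p+4q+1$ | $2p+q+1$ |
| $q/p=2/3$ | $4p$ | $2p+q+1$ |
| $2/3<q/p<1$ | $3p+q+1$ | $2p+q+1$ |
| $1<q/p\le2$ | $5p+1$ | $2p+q+1$ |
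| $q/p>2$ | at least $2p+2q+1$ | $2q+1$ |

### New results

**Theorem 1.** Let $(p,q)\neq(0,0)$ and $\tau=q+\max(2p,q)$. Then $L(p,q)$-Edge-$k$-Labelling is

- **(a)** solvable in polynomial time for every $k\le\tau$;
- **(b)** NP-complete for $k=\tau+1$;
- **(c)** NP-complete for every $k>\tau$, if $p\le q$ or $q=0$;
- **(d)** NP-complete for every $k>\min\{4q\lceil p/q\rceil^2,\ 10^5p\}$, if $p>q>0$.

Thus all but $O(\max(p,q))$ values of $k$ are hard. By (a), this order of magnitude is best possible unless P = NP. The theorem does not decide the finitely many values between (b) and (d) when $p>q>0$. The constant $10^5$ is not optimised.

Fiala, Kloks and Kratochvíl [7] conjectured that, for $p\ge q\ge1$, the vertex problem $L(p,q)$-$k$-Labelling is NP-complete for all sufficiently large $k$. Theorem 1 proves this even for line graphs.

### Tools and conventions

We use the NP-hardness of the following problems.

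- **NAE** [12]: given triples of Boolean variables, is there an assignment that makes no triple constant?
- For fixed $w\ge3$, $w$-edge-colourability of $w$-regular graphs [8, 10], and hence also $w$-colourability of graphs.
- Extending a partial 3-edge-colouring of a cubic bipartite graph [6].
- For fixed $t\ge3$, distinguishing $t$-colourable graphs from graphs that are not $(2t-1)$-colourable [2].

Put $\lambda=k-1$. A *labelling* is a valid labelling with labels in $[0,\lambda]$. *Reflection* replaces $f$ by $\lambda-f$ and preserves validity. An edge is *pendant* if it has an end of degree one. Membership in NP is clear, and all our constructions take polynomial time because $p,q,\lambda$ are fixed.

If $q=0$, passing to $\lfloor f/p\rfloor$ turns the problem into edge colouring with $\lfloor\lambda/p\rfloor+1$ colours. If $p=0$, it similarly becomes injective edge colouring with $\lfloor\lambda/q\rfloor+1$ colours. Both are NP-complete for three or more colours [3, 8, 10], that is, for $\lambda\ge\tau$. So the hardness proofs may assume $p,q>0$.

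Section 2 proves (a). Section 3 proves (c), Section 4 completes (b), and Section 5 proves (d).

## 2. The polynomial cases

**Lemma 2.** Let three edges at $u$ have labels $x_1\le x_2\le x_3$, and let $uw$ be the second of them. Suppose another edge at $w$ has label $y\le x_2$. Then $x_2\ge p+q$, with equality only if $\{x_1,y\}=\{0,q\}$. In particular, $\lambda\ge2p+q$.

*Proof.* The labels $x_1$ and $y$ are $q$-far, and both are at most $x_2-p$. ∎

Suppose $\lambda<2p+q$. By Lemma 2 and reflection, no vertex of a labellable graph has three non-pendant edges. Graphs with no such vertex have treewidth at most two, so Courcelle's theorem [4] decides the problem.

It remains to treat $2p+q\le\lambda<2q$. Here $q>2p$. If $p=0$, we test whether the conflict relation is bipartite. So let $p>0$.

We may assume that $G$ is connected and has maximum degree at most $\lambda/p+1$. Ignoring finitely many graphs, we may also assume that $G$ has at least two non-pendant edges. Then every edge conflicts with some edge.

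**Sides.** Call an edge *low* if its label is less than $q$, and *high* otherwise. Conflicting edges lie on opposite sides. Hence the sides of the edges at one non-leaf vertex determine all sides. We try each of the boundedly many consistent choices.

Define the *depth* of an edge as $f$ if it is low and $\lambda-f$ if it is high. We seek nonnegative integer depths such that:

1. adjacent edges on the same side have $p$-far depths;
2. conflicting edges have depth sum at most $\lambda-q$;
3. adjacent edges on opposite sides have depth sum at most $\lambda-p$.

**Bundles.** Call a non-leaf vertex *pure* if all its edges lie on one side, and *mixed* otherwise. For a non-pendant edge $uv$, the other edges at $u$ lie on one side and the other edges at $v$ lie on the other. So $uv$ joins a pure vertex to a mixed one, and at the mixed end it is alone on its side.

A mixed vertex therefore either has exactly one non-pendant edge, or has degree two and two pure neighbours. In the second case we call it a *connection*.

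Partition the edges into *bundles*: the edges at a pure vertex form a bundle, and so do the pendant edges at a mixed vertex. Condition 1 says exactly that depths within a bundle are $p$-far. Lowering depths preserves conditions 2 and 3. So we may give a bundle of size $b$ the depths $0,p,\dots,(b-1)p$, and only their order remains to be chosen. Call depth divided by $p$ the *rank*.

Condition 3 is now redundant. Of two adjacent edges on opposite sides, one is $uv$, where $u$ is pure and $v$ is the common vertex. Some other edge at $u$ has depth at least that of $uv$ minus $p$, and it conflicts with the second edge. The depth sum is therefore at most $\lambda-q+p\le\lambda-p$.

**Reduction to matching.** Put $t=\lfloor(\lambda-q)/p\rfloor$. A mixed vertex that is not a connection restricts only the ranking at its pure neighbour. Call these restrictions *local*.

Consider a connection between $u$ and $w$, of degrees $d_u,d_w$, whose two edges have ranks $r_u,r_w$. Writing brackets for indicators, condition 2 reads
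$$r_u+d_w-1-[r_w=d_w-1]\le t,\qquad r_w+d_u-1-[r_u=d_u-1]\le t.$$
This holds if and only if at least one of the following does:

- (α) $r_u\le t+1-d_w$ and $r_w\le t+1-d_u$;
- (β) $r_u=d_u-1$, $r_w=d_w-1$ and $d_u+d_w\le t+3$.

Only the case where exactly one rank is maximal needs an argument. There one of the two inequalities gives $d_u+d_w\le t+2$, which implies (α).

Each pure vertex can use (β) on at most one connection. Call a pure vertex *content* if some ranking at it satisfies its local restrictions and its half of (α) on every connection.

Call a connection *usable* if $d_u+d_w\le t+3$ and each end has a ranking that puts this connection on top, satisfies the local restrictions, and satisfies its half of (α) on all other connections.

Depths exist exactly when some matching of usable connections covers all pure vertices that are not content. This is a weighted matching problem, solvable in polynomial time [5]. Theorem 1(a) follows. ∎

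## 3. Hardness for $0<p\le q$ and every $\lambda\ge\tau$

Write
$$\lambda=(n-1)p+q+s,\qquad 0\le s<p.$$
Then $n\ge3$ and $\lambda\ge2q$. We build on the extended stars of [1]. The anchor and the clause gadget in Case A also adapt gadgets from that paper.

An *arm* at $u$ is a path $uvw$ with $\deg v=2$. Its *inner* edge is $uv$ and its *outer* edge is $vw$. A *star* is a vertex of degree $n$ all of whose edges begin arms.

A *$t$-link* is a path of $t$ edges whose internal vertices have degree two. Each link at a star supplies one of its arms. Unused arms end in leaves.

We list the labels of a link as a tuple. The tuple is valid if consecutive entries are $p$-far and entries two apart are $q$-far.

**Lemma 3.** Let a star have inner labels $x_1<\dots<x_n$. There is an $h\in\{0,\dots,n\}$, called its *hole*, such that every outer label has exactly $h$ inner labels below it. All outer labels lie in $[hp,\ \lambda-(n-h)p]$. If $0<h<n$, then $s\ge q-p$, and all but at most two outer labels lie in $[q,\lambda-q]$.

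*Proof.* Put $g_0=x_1$, $g_n=\lambda-x_n$, and $g_i=x_{i+1}-x_i-p$ for $0<i<n$. These *slacks* are nonnegative and sum to $q+s$.

An outer label with exactly $h$ inner labels below it forces $g_h\ge p$. On the arm of $x_2$ it forces $g_h\ge q$. Since $s<p$, only one value of $h$ occurs. The stated interval follows from the spacing of the labels.

If $0<h<n$, every arm other than those of $x_h$ and $x_{h+1}$ has its outer label in $[x_h+q,\ x_{h+1}-q]$. Such an arm exists, so $2q-p\le g_h\le q+s$. ∎

A star is *low* if $h=0$ and *high* if $h=n$. In these cases it has a *sign*. If $s<q-p$, every star has a sign.

Number the arms of a low star by increasing inner label, and those of a high star by decreasing inner label. In a low star:

- arm $i$ has its inner label in $[q+(i-1)p,\ q+(i-1)p+s]$;
- every outer label is less than $q$, and is at most $x_2-q\le p+s$;
- the outer labels on arms $2,\dots,n$ are at most $s$.

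Consequently, between stars that have signs, **a 3-link forces equal signs, while a 2-link or a 5-link forces opposite signs.**

Put $\sigma_i=\lambda-(n-i)p$. In the labellings we construct, low stars have outer labels $0$ unless stated otherwise, and high stars use the reflected labels. In reductions from NAE, signs represent truth values.

### Case A: $q+s\ge2p$ and $\lambda\ge2q+p$

To *anchor* a star, join it by a 3-link to a new vertex that also has $n$ pendant edges. Let $y$ be the middle label of the link.

The $n+1$ labels at the new vertex have total slack $\lambda-np<q$, so $y$ lies below or above all of them. If it lies below, it is $q$-far from one of the two smallest. Then $y\le s<p$, and the star is low. By reflection, an anchored star always has a sign.

**Construction.** We reduce from NAE. For each variable take a tree of maximum degree at most three, rooted at a leaf. Choose it to have no adjacent nodes of degree three, and one non-root leaf per occurrence of the variable.

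Replace its nodes by stars and its edges by 3-links. Anchor the nodes of degree at most two. Join each non-root leaf by a 5-link to a new anchored *output star*. For each clause, take one further arm from each of its three output stars, and identify the ends of these arms.

**Soundness.** A node of degree three shares outer edges with three anchored stars. So three of its outer labels lie outside $[q,\lambda-q]$, and it has a sign by Lemma 3. Hence all output stars of a variable have the same sign.

Three low outputs at a clause would give three $p$-far labels in $[0,p+s]$, which is impossible. Three high outputs are excluded by reflection.

**Completeness.** Give a low tree star the inner labels $q,\sigma_2,\dots,\sigma_n$. Use arm 1 towards its parent. Use arms $n-1$ and $n$ for its other links, with any anchor on arm $n-1$. The tree links are $(q,0,\lambda-p)$ and $(q,0,\lambda)$.

A low output star has three labellings available.

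| Type | Inner labels | Output arm: (inner, outer) | Anchor arm | 5-link arm |
|---|---|---|---|---|
| $O_1$ | $q,q+p,\dots,q+(n-2)p,\lambda$ | 2: $(q+p,0)$ | $n$ | $1$ |
| $O_2$ | $\sigma_1,\dots,\sigma_n$ | 1: $(q+s,p)$ | $n-1$ | $n$ |
| $O_3$ | $q,\sigma_2,\dots,\sigma_n$ | 1: $(q,0)$ | $n-1$ | $n$ |

Its 5-link to the high tree is $(q,0,2q,\lambda,0)$ or $(\lambda,0,q,\lambda,0)$.

Every anchor of a low star is on an arm with inner label at least $2q$. Give the edges at the anchor vertex the labels $\lambda-ip$ for $0\le i\le n$. Put the smallest, $q+s-p\in[p,q)$, on the link.

Up to reflection, a satisfied clause has two low outputs and one high output. Use $O_1$, $O_2$ and the reflection of $O_3$. The three arms are $(q+p,0)$, $(q+s,p)$ and $(\lambda-q,\lambda)$. Their outer labels are $p$-far. Since $\lambda\ge2q+p$, each inner label is $q$-far from the other two outer labels.

### Case B: $q+s\ge2p$ and $\lambda<2q+p$

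Here $s<q-p$, so all stars have signs. Consider a 4-link $(x,y,y',x')$ between two stars.

- If the signs agree, the link uses arm 1 at one end at least, because $y$ and $y'$ are $p$-far.
- If the signs differ, it uses arm 1 at both ends. Indeed, if the first star is low, then $y'>\lambda-q$ forces $x\le\lambda-q<p+q$. The other end is symmetric.

A cycle of stars joined by 4-links has as many links as arms numbered 1. So all its stars have the same sign.

**Construction and soundness.** We reduce from NAE. For each variable take two sufficiently long such cycles and join them by a 2-link. They represent the variable and its negation.

For a clause $(a,b,c)$, take new stars $v,u,v'$ with 4-links from $u$ to $v$ and to $v'$. Join them by 2-links to previously unused cycle stars so that their signs represent $a,\neg b,c$. Since $u$ has only one arm 1, it cannot differ from both $v$ and $v'$. This excludes $a=b=c$.

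**Completeness.** Let $m=\max(q,2p)$. Then $m\le q+s$ and $m\le\lambda-q$. Give low stars the inner labels $m,\sigma_2,\dots,\sigma_n$. Use these links:

- $(\lambda,0)$ for a 2-link, on arm $n$ at both ends;
- $(\sigma_2,0,p,m)$ for a 4-link between low stars, on arms 2 and 1;
- $(m,0,\lambda,\lambda-m)$ for a 4-link between opposite stars, on arm 1 at both ends.

In a satisfied clause, at most one of $v,v'$ differs from $u$. Let $u$ use arms 1 and 2 for its two 4-links, with arm 1 going to the differing star if there is one.

### Case C: $q+s<2p$ and $s\ge q-p$

Now $\lambda<(n+1)p$. By Lemma 3, each outer label $y$ determines the hole as $\lfloor y/p\rfloor$. The outer labels possible for one hole span at most $q+s-p<q$. Thus 3-links force equal holes and 5-links force different holes.

Given a graph $F$, replace each vertex by a path of stars joined by 3-links, with one star per incident edge. Replace each edge by a 5-link between its two stars. A labelling then yields an $(n+1)$-colouring of $F$.

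Conversely, let $H=\{0,n\}\cup\{h:\ 0<h<n,\ h\text{ odd}\}$. Suppose $F$ has a proper colouring with colour set $H$. Label the stars of a vertex of colour $h$ as follows.

- For $h=0$, use inner labels $q,\sigma_2,\dots,\sigma_n$ and outer label $0$. The 3-links are $(q,0,\sigma_2)$, which is valid since $p+s\ge q$. For $h=n$, reflect.
- For odd $h<n$, use inner labels $0,p,\dots,(h-1)p,\sigma_{h+1},\dots,\sigma_n$. Use the outer label $y=(h-1)p+q$, which is $q$-far from all of them. The 3-links are $((h-1)p,\ y,\ \sigma_{h+1})$.

In each case an arm with inner label $0$ or $\lambda$ remains for the 5-link. The outer labels for distinct $h\in H$ are $q$-far, since $2p\ge q$ and $p+s\ge q$. Give the middle edge of every 5-link the label $p+q$. This is $p$-far from all these outer labels, and $q$-far from $0$ and $\lambda$.

Finally, $t=|H|=\lfloor n/2\rfloor+2$ satisfies $t\ge3$ and $2t-1\ge n+1$. Hardness follows from [2].

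### Case D: $q+s<2p$ and $s<q-p$

All stars have signs. A *fan* at a star $u$ consists of an arm $uwz$ and $n-2$ further 4-links from $z$ to distinct stars, called its *inputs*. The labels from $u$ to an input have the form $(x,y,a,b,y',x')$. Note that $a$ conflicts with both $x$ and $y'$.

**Claim.** Let $u$ be low, and let the fan use arm $i<n$. If $i\ge2$, some input is high. If $i\le n-2$, some input is low.

*Proof.* We have $y\le q+s-p<p$, so each label $a$ is at least $p$. Being $q$-far from $x$, it lies in
$$[p,\ (i-1)p+s]\quad\text{or}\quad[2q+(i-1)p,\ \lambda].$$
These intervals hold at most $i-1$ and at most $n-i-1$ pairwise $p$-far labels, respectively. The second bound uses $s<q-p$. There are $n-2$ labels $a$, so both bounds are attained.

If $i\ge2$, the least $a$ is at most $p+s<q$, so its input is not low. If $i\le n-2$, the greatest $a$ is at least $2q+(n-3)p>\lambda-q$, so its input is not high. ∎

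**Variables.** We reduce from NAE, and need arbitrarily many input stars of a common sign. For $n\ge4$, use a path of stars joined by 3-links.

For $n=3$, take a cycle of stars joined by 3-links, and join each of them by a 6-link to its own input star. Suppose the cycle is low. The inner label of arm 2 is within $p+s<q$ of every inner label of a low star, so arm 2 lies on no 3-link. Each 6-link is therefore a fan on arm 2, and its input is high by the Claim.

**Clauses.** Take a star $u$ with three fans, one per variable of the clause, using fresh input stars. By reflection, assume $u$ is low. If all inputs are low, the Claim puts all three fans on arms $1$ and $n$. If all are high, it puts them on arms $n-1$ and $n$. Both are impossible.

**Completeness.** We may assume $s=0$, since lowering $\lambda$ by $s$ does not change the graph. Low stars get inner labels $q,q+p,\dots,\lambda$. The 3-links are $(q,0,q+2p)$. For $n=3$, the 6-links of a variable are $(p+q,0,p,p+q,\lambda,p)$. Every input star still has arm $n$ available.

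Up to reflection, a satisfied clause has one low variable and two high variables. Make $u$ low. On arm 1, label the paths to the low inputs by
$$(q,\,0,\,a,\,q,\,0,\,\lambda),\qquad a=q+2p,\ q+3p,\dots,\lambda.$$
On arms $n-1$ and $n$, where $x=\lambda-p$ and $x=\lambda$, label the paths to the high inputs by
$$(x,\,0,\,a,\,\lambda-p,\,\lambda,\,0),\qquad a=p,\ 2p,\dots,(n-2)p.$$
These tuples are valid. Within each fan the labels at $z$ are $p$-far, and the common fourth entry is $q$-far from all of them.

The four cases are exhaustive, so Theorem 1(c) holds. ∎

## 4. Hardness for $0<q<p$ and $\lambda=2p+q$

### 4.1 The case $p<2q$

Use stars of degree three, with inner labels $x_1<x_2<x_3$ and corresponding outer labels $y_1,y_2,y_3$.

Suppose $y_2<x_2$. Lemma 2 gives $x_2=p+q$, $x_3=\lambda$ and $\{x_1,y_2\}=\{0,q\}$. Since $x_3-x_2<2q$, we have $x_1+p\le y_1\le x_2-q=p$. So arms 1, 2, 3 have the (inner, outer) labels
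$$(0,p),\qquad(p+q,q),\qquad(\lambda,y_3)\ \text{ with } q\le y_3\le p.$$
Call such a star *low*, and call its reflection, with the same arm numbers, *high*. Every star is low or high.

A 3-link forces equal signs. It also uses arm 3 at some end, since otherwise its two inner labels would coincide. So in a cycle of stars joined by 3-links, all signs agree and every arm 3 lies on the cycle.

We reduce from NAE. Represent each variable by such a cycle. Represent each clause by a star $u$ with 6-links to fresh stars on the cycles of its three variables.

**Soundness.** Suppose all three variables are low. Let $(x,y,z,z',y',x')$ be a link from $u$. It ends in arm 1 or arm 2, and either possibility forces $z'\ge2p$. Hence $z\le p+q$.

If $u$ is low, its arm 1 forces $z\ge2p$, a contradiction. If $u$ is high, its arm 3 has $x=0$ and $p+q\le y\le2p$, which forces $q\le z\le p$. Then $|z-y'|\le p-q<q$, again a contradiction. Three high variables are excluded by reflection.

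**Completeness.** Label the links of a low cycle $(0,p,\lambda)$, which leaves arm 2 available. Up to reflection, a satisfied clause has exactly one low variable. Make $u$ low. Label its link to that variable by
$$(\lambda,\ q,\ p+q,\ \lambda,\ q,\ p+q).$$
Label its other two links by
$$(0,\ p,\ \lambda,\ 0,\ 2p,\ p)\qquad\text{and}\qquad(p+q,\ q,\ \lambda,\ 0,\ 2p,\ p).$$

### 4.2 The case $p\ge2q$

At a vertex of degree three, the labels lie in the disjoint intervals $[0,q]$, $[p,p+q]$ and $[2p,\lambda]$. Call the second edge the *middle* edge.

Call an edge *special* at this vertex if its label is $0$ and the middle label is $p$, or if its label is $\lambda$ and the middle label is $p+q$. A vertex has at most one special edge.

Let $u$ and $v$ have degree three. We need two facts.

**(i)** *Suppose $uwv$ is a 2-link and $uw$ is middle at $u$. Then $wv$ is special at $v$, and $u$ has labels $(0,p,2p)$ or $(q,p+q,\lambda)$.*

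By reflection, assume $f(wv)<f(uw)$. By Lemma 2, $f(uw)=p+q$, and $f(wv)$ and the least label at $u$ are $0$ and $q$ in some order. The middle edge of $v$ conflicts with $uw$, so it has label $p$. Hence $f(wv)=0$, and both claims follow.

**(ii)** *An edge $uv$ has label $0$ or $\lambda$.*

If it were middle, Lemma 2 and its reflection would give $p+q\le f(uv)\le p$. So the middle edges at $u$ and $v$ conflict, and have labels $p$ and $p+q$. Only $0$ and $\lambda$ are $p$-far from both.

**Construction.** We reduce from precolouring extension [6], with colours $\alpha,\beta,\gamma$. First replace each precoloured edge $xy$ by a chain
$$x-y_1=x_1-y_2=x_2-y,$$
where $=$ denotes a double edge. In any 3-edge-colouring, the three single edges of the chain have the same colour.

To prescribe $\alpha$ or $\beta$, precolour $x_1y_2$. To prescribe $\gamma$, precolour one edge of the first pair $\alpha$ and one edge of the second pair $\beta$. We obtain an equivalent cubic bipartite multigraph $H$, with sides $X$ and $Y$. Its precoloured edges form a matching and use only $\alpha$ and $\beta$.

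Now subdivide every uncoloured edge once, and delete every precoloured edge. At one end of a deleted edge add a pendant edge, choosing the $X$-end for $\alpha$ and the $Y$-end for $\beta$. Join the other end to a new vertex that has two pendant edges. Each edge of $H$ is now represented by one edge at each of its ends.

**Soundness.** Let $H$ have $\nu$ vertices and $t$ precoloured edges. Consider a vertex of $H$ that is joined to a new vertex of degree three. By (ii), its middle edge lies on a 2-link. By (i) and (ii), the joining edge is special at it. So at most $\nu-t$ special edges lie on 2-links.

On the other hand, at least $\nu-t$ middle edges lie on 2-links, and by (i) each is paired with a special edge. Equality must hold throughout. This has three consequences:

- all $t$ pendant edges at vertices of $H$ are middle;
- every vertex of $H$ has a special edge;
- an edge of $H$ is middle at one end exactly when it is special at the other.

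Colour an edge $\alpha$ if its $X$-end is middle, $\beta$ if its $Y$-end is middle, and $\gamma$ otherwise. This is a proper colouring that extends the precolouring.

**Completeness.** Translate $\alpha,\beta,\gamma$ into $p,0,2p$ at vertices of $X$, and into $\lambda,p+q,q$ at vertices of $Y$. These six labels are pairwise $q$-far, and the two labels on each 2-link are $p$-far. At a new vertex of degree three, complete the label $0$ with $p+q,\lambda$, and complete the label $\lambda$ with $0,p$.

Together with Section 3, this proves Theorem 1(b). ∎

## 5. Hardness for $0<q<p$ and large $\lambda$

We use the following consequence of Hall's theorem.

**(H)** Suppose a bipartite graph has $m$ vertices on each side, each left vertex has at most $a$ non-neighbours, and each right vertex has at most $b$. If $a+b\le m$, there is a perfect matching.

Indeed, a nonempty set of at most $b$ left vertices has at least $m-a\ge b$ neighbours. A larger set is adjacent to every right vertex.

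### 5.1 A bound depending on $p/q$

**Proposition 4.** Let $P=\lceil p/q\rceil$. The problem is NP-hard if $\lambda\ge4P^2q$.

*Proof.* Let $N=\lfloor\lambda/q\rfloor+1$. Write $N-1=Pm+r$ with $0\le r<P$, so that $m\ge4P$.

A *block* is a complete bipartite graph with $P$ *hubs* and $m$ *rim vertices*, together with an extra vertex adjacent to $r$ hubs. Any two of its $N-1$ edges are adjacent or conflict. An edge leaving a rim vertex is adjacent to, or conflicts with, each of them. So $\lfloor f/q\rfloor$ takes one common value on all leaving edges.

Given a graph $F$, replace each vertex by a chain of blocks, one per incident edge. Join consecutive blocks by an edge. Replace each edge of $F$ by a 3-link between its two blocks. Make all these attachments at distinct rim vertices. A labelling then gives an $N$-colouring of $F$.

For the converse, we first number the edges of a block $0,\dots,N-2$ so that adjacent edges get $P$-far numbers. Hub $a\in\{0,\dots,P-1\}$ receives the numbers congruent to $a$ modulo $P$. For $a<r$, its edge to the extra vertex gets $a(P+1)$.

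Process the hubs in turn, matching the remaining $m$ numbers of each hub to the rim vertices. Earlier choices exclude at most $2(P-1)$ numbers per rim vertex, and at most $2(P-1)$ rim vertices per number. So (H) applies.

For a vertex of colour $h\in\{0,\dots,N-1\}$, label edge number $i$ by $iq$ if $i<h$, and by $(i+1)q$ otherwise. Label the leaving edges $hq$.

At most $2(P-1)$ rim vertices meet a block label that is not $Pq$-far from $hq$. Rim vertices are interchangeable, so we may make the attachments at three others. Use the same three throughout a chain, joining the first in one block to the second in the next.

Finally, the middle edge of a 3-link must avoid at most $2(2P-1)+2P<N$ multiples of $q$, so it can be labelled. ∎

### 5.2 Colours and phases

From now on write
$$\lambda=(d-1)p+s,\qquad0\le s<p,\qquad j=\lfloor s/q\rfloor.$$

A vertex is *full* if it has degree $d$. Its labels are $cp+\varphi_c$ for $0\le c<d$, where $0\le\varphi_0\le\dots\le\varphi_{d-1}\le s$. Call $c$ the *colour* of the edge, and $\lfloor\varphi_c/q\rfloor\in\{0,\dots,j\}$ its *phase*. Write $\Phi_v(c)$ for the phase of colour $c$ at $v$. Then:

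- $\Phi_v$ is nondecreasing;
- edges of the same colour are not adjacent;
- conflicting edges of the same colour have different phases.

In constructions, $\langle c,a\rangle$ denotes the label $cp+aq$. Nondecreasing phases make the labels at a full vertex $p$-far. We treat four ranges of $j$.

**Proposition 5.** The problem is NP-hard if $j=0$, $p\ge2q$ and $d\ge20$.

*Proof.* A *switch* is a full vertex with $d-2$ pendant edges and two neighbours of degree $d-1$, called *terminals*. The following argument extends one in [9].

Let the edge from a switch to a terminal have colour $c$. Since $s<q$, the other $d-2$ labels at the terminal lie in the $d-1$ open gaps $(ip+s,\ (i+1)p)$. Each gap holds at most one of them, and the gaps next to colour $c$ hold none. Hence $c\in\{0,d-1\}$. Call the terminal *low* or *high* accordingly. The two terminals of a switch have opposite signs.

A *tester* is a full vertex with $d$ 2-links to terminals. Its edge of colour $0$ must lead to a high terminal, and its edge of colour $d-1$ to a low one. So its terminals do not all have the same sign.

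We reduce from NAE. For each variable take switches with terminals $v_i,v_i'$, one switch per occurrence. Put a tester on each pair $v_i',v_{i+1}$, which forces all $v_i$ to agree. For each clause put a tester on its three terminals $v_i$.

Split the links of each tester as evenly as possible among its terminals. A terminal then meets at most two testers, and at most $\lceil d/2\rceil+\lceil d/3\rceil\le d-2$ links. Its remaining edges are pendant.

Given a satisfying assignment, use the labels $cp$ at all full vertices. At each tester, direct colour $0$ to a high terminal and colour $d-1$ to a low one. For the other $d-2$ edges of a terminal use the labels $cp+q$, with $1\le c\le d-2$ if it is low and $0\le c\le d-3$ if it is high.

Adjacency to tester edges excludes at most two labels per edge, and at most four edges per label. So (H) assigns these labels. All conflicts are satisfied because $p\ge2q$. ∎

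**Proposition 6.** The problem is NP-hard if $j\ge1$, $p\ge(j+1)q$ and $d\ge10(j+1)$.

*Proof.* Here distinct labels $\langle c,a\rangle$ with $0\le a\le j$ are $q$-far. They are $p$-far if their colours differ by at least two.

Take $K_{j,d}$, with $j$ full hubs and $d$ rim vertices. Give one rim vertex $v$ another $d-j$ edges, called *free*. We call the full vertex $v$ *flat*. Unused free edges will be pendant.

If $c$ is the colour of a free edge, the phases of colour $c$ at $v$ and at the hubs are distinct. So they sum to $0+1+\dots+j$. Each summand is nondecreasing in $c$, and hence is constant over the free colours. Thus all free edges of $v$ have one phase, the *value* of $v$.

Suppose two flat vertices have $j+1$ common neighbours through free edges. One of these $j+1$ edges at the first vertex has a colour that is also free at the second. The two edges of that colour conflict, so the two values differ.

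**The case $j\ge2$.** Let $R$ be a $(j+1)$-regular graph. Take a flat vertex for each edge of $R$. For each vertex of $R$ take $j+1$ new *connectors*, each joined by free edges to the flat vertices of all incident edges. In a labelling, the values form a $(j+1)$-edge-colouring of $R$.

Conversely, we realise a value $a$ as follows. Give the hubs the constant phases $b\in\{0,\dots,j\}\setminus\{a\}$. The edge from $v$ to hub $b$ gets colour $b$ if $b<a$, and colour $d-1-j+b$ if $b>a$. The free edges get phase $a$ and the remaining colours. Then $\Phi_v$ is nondecreasing.

Assign the other colours of the hubs, one hub at a time, so that colours at each other rim vertex differ by at least two. This is possible by (H), with $m=d-1$ and both bounds equal to $3(j-1)$.

Colour the connector edges greedily from $[j+1,\ d-2-j]$. These colours are free at every flat vertex. Keep colours distinct at each flat vertex, and at least two apart at each connector. At most $(2j+1)+3j<d-2j-2$ colours are excluded at any step. Conflicting edges now have distinct labels, so the labelling is valid.

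**The case $j=1$.** We reduce from NAE. A chain of flat vertices, with two common neighbours of degree two between consecutive members, has alternating values. It supplies copies of a variable and of its negation.

Let a full vertex $w$ have $d$ 2-links to distinct flat vertices, each link ending in a free edge. Let $wxv$ be one of them, and let $v$ have value $a$. We claim that $wx$ has phase $1-a$.

By symmetry let $a=1$, and suppose $wx$ has phase $1$ and colour $c$. Then $\Phi_v(c)=0$. Only one edge at $v$ is not free, so monotonicity gives $c=0$. Hence all edges at $w$ have phase $1$. One of them has the colour and phase of $xv$, which is impossible.

It follows that no value $a$ occurs exactly once among the $d$ flat vertices. If it occurred only at $v$, then $xv$ and all edges at $w$ other than $wx$ would have phase $a$, giving the same contradiction.

For a clause $(z_1,z_2,z_3)$, link such a vertex $w$ to one copy of $\neg z_1$, four copies of $z_2$, and $d-5$ copies of $z_3$, all fresh. This excludes $z_1=z_2=z_3$. For every other assignment, each value occurs either not at all or at least four times.

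For completeness, give a flat vertex of value $a$ phase $a$ on all its edges. Its hub edge has colour $0$ if $a=0$, and colour $d-1$ if $a=1$. The other edges of its hub have phase $1-a$.

Suppose $t$ links of $w$ lead to value 1. Begin these with $\langle c,0\rangle$ for $c<t$. End each with a label $\langle c',1\rangle$, where $c'\in\{0,1,2,3\}$ and $|c-c'|\ge2$.

Begin the other links with $\langle c,1\rangle$ for $c\ge t$. End each with a label $\langle c',0\rangle$, where $c'\in\{d-4,\dots,d-1\}$ and $|c-c'|\ge2$. Since each value that occurs does so at least four times, none of these final labels occurs at $w$. Colour the chain edges greedily as before. ∎

**Proposition 7.** The problem is NP-hard if $10^4\le j\le d+2$.

*Proof.* If all vertices within distance $t$ of $v$ are full, then
$$\min(c,t)\le\Phi_v(c)\le j-\min(d-1-c,\ t).\tag{1}$$
We prove the lower bound by induction on $t$. For $c,t\ge1$, let $uv$ have colour $c$. The edges of colour $c-1$ at $u$ and $v$ conflict, so their phases are distinct. Both phases are at least $\min(c-1,t-1)$ and at most the phase of $uv$. This gives the lower bound, and the upper bound is symmetric.

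Put $\ell=\lfloor(j-3)/2\rfloor$ and $w=j-2\ell+1\in\{4,5\}$. Then $\ell\ge4998$ and $2\ell\le d-1$.

**Construction.** Let $R$ be $w$-regular. In its line graph, replace each vertex by $w+1$ independent copies and each edge by a complete bipartite graph. Take two copies of the result and join corresponding vertices. Call this graph $F$. It is $K$-regular with $K=2w^2-1\le49$, and it has three properties.

- $F$ is $K$-edge-colourable. Colour the two halves identically by Vizing's theorem, and give each joining edge the colour missing at its ends.
- If $R$ is $w$-edge-colourable, then $F$ is $w$-colourable. Shift the colours cyclically in the second half.
- If $F$ has a $w$-colouring whose monochromatic edges form a matching, then $R$ is $w$-edge-colourable. In one half, choose a repeated colour in each set of $w+1$ copies. Equal choices in adjacent sets would give a monochromatic 4-cycle.

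Attach trees to $F$ so that all vertices at distance at most $\ell$ from $F$ are full, and those at distance $\ell+1$ are leaves.

**Soundness.** By (1), $\Phi_v(\ell)\in[\ell,j-\ell]$ for every $v\in V(F)$. This interval contains $w$ integers. Adjacent vertices get different values unless the edge joining them has colour $\ell$, and such edges form a matching. So $R$ is $w$-edge-colourable.

**Completeness.** Let $\kappa:V(F)\to\{0,\dots,w-1\}$ be a proper colouring. Edge-colour $F$ with $0,\dots,K-1$. Each edge conflicts with at most $2K-2$ edges of $F$ of its own colour. So we can greedily give the edges of colour $c$ phases in
$$[\,c(2K-1),\ (c+1)(2K-1)-1\,],$$
with conflicting edges getting distinct phases. All these phases are less than $49\cdot97<\ell-1$. At $v\in V(F)$, give the tree edges the colours $K,\dots,d-1$ and the phase $\ell+\kappa(v)$.

Now take a tree vertex at distance $i$ from $F$, with $1\le i\le\ell$, whose parent edge has colour $c$. Give its colours below $c$ the phase $\ell-i$, and its colours above $c$ the phase $j-\ell+i$. Neither phase occurs at the parent, and the phase of the parent edge lies between them.

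So phases are nondecreasing at all full vertices, and conflicting edges of equal colour have different phases.

Phase $j$ occurs only on pendant edges, and these conflict only with edges of positive phase. Conflicting edges of different colours therefore have labels differing by at least $p-(j-1)q>q$. ∎

**Proposition 8.** The problem is NP-hard if $d\ge3$ and $j\ge d+3$.

*Proof.* Let $R$ be $d$-regular. Replace each edge $uv$ by a copy of the hypercube $Q_d$ with one edge $xy$ deleted, and add the edges $ux$ and $yv$.

The resulting graph is $d$-regular, so in a labelling each colour class is a perfect matching. We apply the usual parity argument, as in [8]. The cube has an even number of vertices, so $ux$ and $yv$ have the same colour. This gives a $d$-edge-colouring of $R$.

Conversely, suppose $uv$ has colour $c$. Choose coordinates on its cube so that $x=0$ and $xy$ has direction $c$. For an edge in direction $i$, let $\pi\in\{0,1\}$ be the parity of the sum of its other coordinates. Put
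$$\psi=\begin{cases}\pi&\text{if } i<c,\\ \pi+2&\text{if } i=c,\\ \pi+3&\text{if } i>c.\end{cases}$$
Label the edge $\langle i,\ i+\psi\rangle$. Give $ux$ and $yv$ the label of $xy$, which has $\psi=2$. All phases are at most $d+3\le j$.

At any vertex, $\psi$ drops by at most one from one colour to the next. So phases are nondecreasing.

Conflicting edges of the same colour within a cube have different $\pi$. Across $ux$ or $yv$, one of the two edges has $\psi=2$ and the other has $\psi\in\{0,1,3,4\}$.

Finally, labels of different colours differ by at least $p+q-4q\ge q$, since $p>jq\ge6q$. ∎

### 5.3 Proof of Theorem 1(d)

Proposition 4 gives the first bound. For the second, let $\lambda\ge10^5p$, so that $d>10^5$.

If $p\le10^4q$, then $P\le10^4$ and $Pq<2p$. Hence $4P^2q<10^5p$, and Proposition 4 applies.

If $p>10^4q$, one of the other propositions applies:

- Proposition 5 if $j=0$;
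- Proposition 6 if $1\le j<10^4$;
- Proposition 7 if $10^4\le j\le d+2$;
- Proposition 8 if $j\ge d+3$.

This completes the proof of Theorem 1. ∎
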